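# Superballistic diffusion from the edge of a lattice with long-range coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an excitation can spread from the edge of a semi-infinite lattice whose bulk is exactly ballistic. We prove that the mean square displacement (MSD) grows at least quadratically in the time $z$, and we obtain the optimal upper bound on its exponent in terms of the dispersion relation. The power laws $z^\nu$ that occur are precisely those with $2\le\nu<4$. Thus a boundary alone can make the spreading permanently superballistic, contrary to the prediction of the method of images. For couplings $\cos(\kappa m+\phi)/m^\alpha$ we find the exact order of growth for all $\alpha>3/2$, with a transition at $\alpha=5/3$ that is absent in the bulk.

---

The spreading of a localized excitation is a basic probe of waveguide arrays, magnetic metamaterials and other discrete systems. With bounded short-range couplings, the MSD grows at most quadratically at long times, and superballistic stages are transient [1]. Slowly decaying couplings lift this restriction, and suitably driven power-law couplings can transfer a particle faster than any constant speed [2].

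A static periodic lattice is much more rigid. Martínez and Molina [3] showed that the MSD of a single-site excitation in an infinite lattice is exactly quadratic, for arbitrary couplings (see also [4]). The only alternative is that it be infinite, as happens for low powers of the Laplacian [5]. For an excitation at the edge, Ref. [3] gave an approximation based on images. It predicts ballistic spreading whenever the bulk is ballistic.

Rigorous work on the semi-infinite lattice has treated its Hamiltonian as a Toeplitz operator. The resolvent follows from Wiener–Hopf factorization [6], and the spectrum is absolutely continuous [7]. Sobolev and Yafaev developed a complete scattering theory for piecewise smooth dispersion relations [8]. That theory describes the state in the $\ell^2$ norm, which gives no upper bound on the MSD. Detailed velocity statistics are known for nearest-neighbor coupling [9].

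In this Letter we bound the edge MSD for every coupling with a finite bulk MSD, and we show that the exponents obtained are optimal. The bounds hold at all large times, without time averaging.

The amplitudes $u_n$, $n\ge0$, obey

$$
i\frac{du_n}{dz}+\sum_{m\ge0,\ m\ne n}V_{|n-m|}u_m=0,\qquad u_n(0)=\delta_{n,0},\tag{1}
$$

with real couplings $V_m$. The MSD is $M(z)=\sum_n n^2|u_n(z)|^2$, and the dispersion relation is $\lambda(k)=2\sum_{m\ge1}V_m\cos mk$. Averages $\overline f$, norms $\|f\|_p$ and measures of sets refer to $dk/2\pi$ on the Brillouin zone, and a prime denotes $\partial_k$. The bulk MSD equals $\overline{\lambda'^2}\,z^2$ [3], so we always assume

$$
0<\overline{\lambda'^2}=2\sum_{m\ge1}m^2V_m^2<\infty .\tag{2}
$$

The band may be partly flat [5]. Let $\sigma\in[0,1)$ be the largest measure of a level set $\{\lambda=E\}$. We write $X\lesssim Y$ if $X\le CY$ for all large $z$, where $C$ may depend on the lattice and on fixed exponents. We write $X\asymp Y$ if also $Y\lesssim X$.

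We shall prove three statements.

**I.** If $\lambda'\in L^p$ with $2\le p<\infty$, then for every $\varepsilon>0$

$$
z^2\lesssim M(z)\lesssim z^2+z^{\gamma+\varepsilon},\qquad \gamma=\frac{p+1}{p-1}+\sigma .\tag{3}
$$

**II.** The exponent $\gamma$ cannot be lowered for any pair $(p,\sigma)$ with $\gamma>2$. A lattice obeying (2) with $M\asymp z^\nu$ exists if and only if $2\le\nu<4$.

**III.** Let $V_m=\cos(\kappa m+\phi)/m^\alpha$, with $0<\kappa<\pi$ and $\alpha>3/2$. Then

$$
M(z)\asymp\begin{cases}
z^{(3-\alpha)/(\alpha-1)}, & \alpha<5/3\ \text{ and }\ \cos2\phi<\cos\pi\alpha,\\
z^2\log z, & \alpha=5/3\ \text{ and }\ \cos2\phi<1/2,\\
z^2, & \text{otherwise.}
\end{cases}\tag{4}
$$

*Evolution at the boundary.* Put $F(z,k)=\sum_{n\ge0}u_n(z)e^{ink}$, so that $M=\|F'\|_2^2$. Let $P$ be the projection onto nonnegative Fourier modes, and let $Tf=P(\lambda f)$ on its range. Then $F=e^{izT}1$ and $\|F\|_2=1$.

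The functions with $f'\in L^2$ form a Banach algebra $\mathcal H$ of Hölder-$\tfrac12$ functions. It contains $\lambda$, and $P$ is bounded on it, so $F(z)\in\mathcal H$. Differentiation gives $\partial_zF'=iTF'+iP(\lambda'F)$. Since $e^{izT}$ is unitary,

$$
M(z)^{1/2}\le\int_0^z\|\lambda'F(t)\|_2\,dt .\tag{5}
$$

Together with $\|F\|_\infty^2\le1+4\pi M^{1/2}$, this gives the preliminary bound $M\lesssim z^4$. The Laplace transform of $F$ therefore converges in $\mathcal H$.

For $w=E-i\eta$ with $\eta>0$, let $h_w=\log(w-\lambda)$, using the principal branch. The classical factorization [6,7] reads

$$
G_w\equiv i\int_0^\infty e^{-iwt}F(t)\,dt=(w-T)^{-1}1=e^{-Ph_w}.\tag{6}
$$

Indeed, $(w-\lambda)e^{-Ph_w}=e^{(1-P)h_w}$ equals $1$ plus negative modes. The Green function of the edge site is $g(w)=\overline{G_w}$. By (6) and the resolvent identity,

$$
|g(w)|=\exp\left(-\overline{\log|w-\lambda|}\right),\qquad \eta\|G_w\|_2^2=\operatorname{Im}g(w)\le|g(w)| .\tag{7}
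$$

Functions with nonnegative modes extend analytically to $k+iy$, $y>0$. For $f\in\mathcal H$ and $y\ge0$, Cauchy's formula gives

$$
\begin{aligned}
Pf(k+iy)&=f(k)+\frac1{2\pi}\int_{-\pi}^{\pi}\frac{f(k+x)-f(k)}{1-e^{-y-ix}}\,dx,\\
Pf(k)&=\frac{f(k)+\overline f}2+\frac1{4\pi i}\int_0^\pi[f(k+x)-f(k-x)]\cot\frac x2\,dx .
\end{aligned}\tag{8}
$$

Now $h_w=\log|w-\lambda|-i\theta_w$, where $\theta_w=\pi/2+\arctan[(\lambda-E)/\eta]$. Setting $r=|w-\lambda(k)|$, we obtain

$$
|G_w(k)|^2=\frac{|g(w)|}{r}\,e^{J_w(k)},\tag{9}
$$

$$
J_w(k)=\frac1\pi\int_0^\pi[\theta_w(k+x)-\theta_w(k-x)]\frac{dx}x+O(1).\tag{10}
$$

The error comes from replacing $\cot(x/2)$ by $2/x$, and is bounded by an absolute constant.

Since $0<\theta_w<\pi$, a range $x_1<x<x_2$ contributes at most $\log(x_2/x_1)$ in modulus to (10). Suppose that, at a given $k$, we have $|\lambda(k+x)-\lambda(k)|\le A|x|^b$ for all $x$, with $0<b\le1$. For $x<x_1=(r/2A)^{1/b}$ we then have $|h_w(k\pm x)-h_w(k)|\le(x/x_1)^b$. This range contributes $O(1)$, and therefore

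$$
e^{J_w(k)}\lesssim1+(A/r)^{1/b}.\tag{11}
$$

*Upper bound on the diffusion.* From now on $\eta=1/z$. Equation (5), the Schwarz inequality and Plancherel's theorem give

$$
M(z)\le e^2z\int_0^\infty e^{-2t/z}\|\lambda'F(t)\|_2^2\,dt=\frac{e^2z}{2\pi}\int_{-\infty}^\infty\|\lambda'G_w\|_2^2\,dE .
$$

Let $I$ be the interval $|E|\le\|\lambda\|_\infty+1$. Outside $I$, Eqs. (7), (9) and (11) with $b=1/2$ give $|G_w|^2\lesssim(|E|-\|\lambda\|_\infty)^{-2}$. These energies contribute $O(z)$.

Inside $I$, define

$$
\rho_E(k)=\frac{e^{J_w(k)}}{zr},\qquad R(k)=\int_I\rho_E(k)\,dE,\qquad g_{\max}=\max_{E\in I}|g(w)| .
$$

By (7) and (9), $\overline{\rho_E}\le1$, and

$$
M\lesssim z+z^2\int_I|g(w)|\,\overline{\lambda'^2\rho_E}\,dE\ \le\ z+z^2g_{\max}\overline{\lambda'^2R}.\tag{12}
$$

Let $v(k)=\sup_{x\neq0}|\lambda(k+x)-\lambda(k)|/|x|$. Then $|\lambda'|\le v$, and $\|v\|_p\lesssim\|\lambda'\|_p$ by the Hardy–Littlewood maximal theorem [10]. We insert (11) in $R$ and use $\int_I dE/r\lesssim\log z$ and $\int r^{-1-1/b}dE\lesssim z^{1/b}$. This gives

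$$
R(k)\lesssim1+v(k),\qquad R(k)\lesssim z^{1/b-1}.\tag{13}
$$

The first bound uses $b=1$ and $A=v(k)$. The second holds whenever $\lambda$ is Hölder continuous with exponent $b$.

It remains to estimate $g$. Fix $\tau\in(\sigma,1)$. There is a $\delta\in(0,1)$ such that every set $\{|\lambda-E|<\delta\}$ has measure at most $\tau$. Otherwise, by compactness, some level set would have measure at least $\tau$. Enlarge $\{|\lambda-E|<\delta\}$ to a set of measure exactly $\tau$. Applying Jensen's inequality on this set, and $|w-\lambda|\ge\delta$ off it, we find for any $s>0$

$$
|g(w)|^s\le\frac{\delta^{-s}}{\tau}\,\overline{|w-\lambda|^{-s\tau}} .\tag{14}
$$

Hence $g_{\max}\lesssim z^\tau$. If $s\tau\ne1$, we also have $\left(\int_I|g|^sdE\right)^{1/s}\lesssim1+z^{\tau-1/s}$.

Suppose first that $2\le p\le3$. The function $\lambda$ has Hölder exponent $1-1/p$, so the two bounds (13) combine into

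$$
R\lesssim(1+v)^{p-2}z^{(3-p)/(p-1)}.
$$

Since $v\in L^p$, Eq. (12) yields $M\lesssim z^{(p+1)/(p-1)+\tau}$.

For $p>3$, take $s=(p-1)/(p-3)$. Hölder's inequality for the measure $\rho_E\,dk\,dE$, with $\overline{\rho_E}\le1$, gives

$$
\int_I|g|\,\overline{\lambda'^2\rho_E}\,dE\le\left(\int_I|g|^sdE\right)^{1/s}\left(\overline{|\lambda'|^{p-1}R}\right)^{2/(p-1)} .
$$

The last factor is bounded by (13). As $2-1/s=(p+1)/(p-1)$, we get $M\lesssim z^2+z^{(p+1)/(p-1)+\tau}$. Taking $\tau$ close to $\sigma$ proves the upper bound in (3).

*Lower bound on the diffusion.* Define $F^*(z,k)=\sup_{y>0}|F'(z,k+iy)|$. The radial maximal theorem [10] states that $\|F^*\|_2\le C\|F'\|_2$, so it suffices to bound $F^*$ from below.

Consider a sequence of pairs $(z,k)$ with $z\to\infty$ and with $\lambda'(k)$ bounded below by a positive constant. Put

$$
E=\lambda(k),\quad w_0=E-\frac iz,\quad \ell=\frac1{z\lambda'(k)},\quad \Lambda(\xi)=z[\lambda(k+\ell\xi)-E].
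$$

Assume that, with fixed constants $A,a>0$ and $0<x_0<1$:

1. $\Lambda(\xi)\to\xi$ for each real $\xi$, and $|\Lambda(\xi)|\le A|\xi|$.
2. $\operatorname{sgn}(\xi)\Lambda(\xi)\ge a|\xi|^{1/2}$ for $1\le|\xi|\le x_0/\ell$.
3. For each fixed $N$, the measure of $\{|\lambda-E|\le N/z\}$ tends to zero.

We claim that along this sequence

$$
\liminf\frac{F^*(z,k)^2}{z^2\,|g(w_0)|\,\lambda'(k)^3}>0 .\tag{15}
$$

To prove it, we evaluate $D=F(z,k)-F(z,k+i\ell)$ by inverting the Laplace transform. Write $w=E+\omega/z$ with $\operatorname{Im}\omega=-1$, and let $G_0=G_{w_0}(k)$.

First we estimate $G_0$. In (10) we have $\theta_{w_0}(k+\ell\xi)=\pi/2+\arctan\Lambda(\xi)$. The range $x>x_0$ contributes $O(1)$, and so does $x<\ell$, by condition 1. In between, condition 2 makes the bracket at least $\pi-2/(a\sqrt\xi)$. Thus $J_{w_0}(k)\ge\log(1/\ell)-C$, and

$$
|G_0|^2\gtrsim z|g(w_0)|/\ell .\tag{16}
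$$

Second, we bound $G_w(k)/G_0$ uniformly in $\omega$. By condition 1, Eq. (11) applies with $b=1$ and constant $A/(z\ell)$. Since $r=|\omega|/z$,

$$
\left|\frac{G_w(k)}{G_0}\right|^2\lesssim\left|\frac{g(w)}{g(w_0)}\right|\frac1{|\omega|}\left(\ell+\frac1{|\omega|}\right)\lesssim\frac1{|\omega|}.\tag{17}
$$

For the last step, note that (7) bounds the ratio of Green functions by $\max|w_0-\lambda|/|w-\lambda|\le2|\omega|$. This suffices when $|\omega|\le(4\|\lambda\|_\infty+1)z$, since then $\ell\lesssim1/|\omega|$. For larger $|\omega|$ that maximum is at most $1$.

Third, we find the limit of $G_w(k)/G_0$ at fixed $\omega$. The function $f=h_w-h_{w_0}$ satisfies $f(k+\ell\xi)=\Delta(\Lambda(\xi))$, where

$$
\Delta(\xi)=\log(\omega-\xi)-\log(-i-\xi).
$$

Here $\Delta$ is Lipschitz on the real axis, and is analytic and $O(1/|\xi|)$ in the closed upper half-plane. Condition 3 gives $\overline{|f|}\to0$. In the second line of (8), the term $\overline f$ and the range $x>x_0$ therefore vanish in the limit. On the remaining range, conditions 1 and 2 dominate the integrand in $\xi=x/\ell$ by $C_\omega\min(1,\xi^{-3/2})$. Hence

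$$
Pf(k)\to\frac{\Delta(0)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}\frac{\Delta(\xi)}\xi\,d\xi=\Delta(0),
\qquad \frac{G_w(k)}{G_0}\to-\frac i\omega .\tag{18}
$$

Fourth, we write $G_w(k+i\ell)=G_w(k)e^{-Y}$. The first line of (8) gives

$$
Y=\int_{|\xi|<\pi/\ell}\big[\log(\omega-\Lambda(\xi))-\log\omega\big]\,Q_\ell(\xi)\,d\xi,
$$

$$
Q_\ell(\xi)=\frac\ell{2\pi}\left[\frac1{1-e^{-\ell(1+i\xi)}}-\frac1{1-e^{-i\ell\xi}}\right].
$$

The kernel obeys $|Q_\ell|\lesssim1/[|\xi|(1+|\xi|)]$ and tends to $1/[2\pi\xi(\xi-i)]$.

For $|\xi|\le|\omega|/2A$, the difference of logarithms has modulus at most $2A|\xi|/|\omega|$. For larger $|\xi|$ it is $O(\log(2+|\xi|))$, because $|\omega|$ and $|\omega-\Lambda|$ both lie between $1$ and $3A|\xi|$. Integrating these bounds gives the first relation below. Dominated convergence and the residue at $\xi=i$ give the second:

$$
|Y|\lesssim\frac{\log(2|\omega|)}{|\omega|},\qquad e^{-Y}\to\frac\omega{\omega-i}.\tag{19}
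$$

By (17) and (19), $[G_w(k)-G_w(k+i\ell)]/G_0$ is dominated by the integrable function $C|\omega|^{-3/2}\log(2|\omega|)$. We may thus invert (6) and pass to the limit:

$$
\frac{ze^{-iEz}D}{G_0}\to-\frac1{2\pi}\int_{\operatorname{Im}\omega=-1}e^{i\omega}\left(\frac1\omega-\frac1{\omega-i}\right)d\omega=-i(1-e^{-1}).
$$

With (16), this gives $|D|^2\gtrsim|g(w_0)|/(z\ell)$. Since $|D|\le\ell F^*$, the claim (15) follows.

We now apply (15) to an arbitrary lattice. The set where $\lambda'>0$ has positive measure. Almost none of its points lie on a level set of positive measure, since there are only countably many such sets and $\lambda'=0$ almost everywhere on each. At every remaining point, conditions 1–3 hold with $k$ fixed. Moreover, $|g(w_0)|\ge1/(2\|\lambda\|_\infty+1)$ for $z\ge1$, by (7). Fatou's lemma then gives $\liminf M/z^2>0$, which completes the proof of statement I.

*Diffusion with a singular group velocity.* Equation (15) contains the cube of the group velocity, while the bulk MSD contains its square. To exploit this difference, suppose that $\lambda'$ is bounded outside any neighborhood of $\pm k_0$, and that

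$$
|\lambda'(k_0+q)|\lesssim|q|^{\beta-1},\qquad \tfrac12<\beta<1,
$$

for small $q$. Then $\lambda$ has Hölder exponent $\beta$, and $v(k_0+q)\lesssim|q|^{\beta-1}$. By (13),

$$
\overline{\lambda'^2R}\lesssim\int_0^1q^{2\beta-2}\min(q^{\beta-1},z^{1/\beta-1})\,dq.
$$

Splitting the integral at $q=z^{-1/\beta}$ and using (12), we obtain

$$
M\lesssim g_{\max}\times\begin{cases}z^{2/\beta-1},&\beta<2/3,\\ z^2\log z,&\beta=2/3,\\ z^2,&\beta>2/3.\end{cases}\tag{20}
$$

Whether this is attained depends on the shape of the band near $E_0=\lambda(k_0)$.

Call $k_0$ a *vertical crossing* if $|q|^{1-\beta}\lambda'(k_0+q)\to a_\pm$ as $q\to0^\pm$, with $a_+a_->0$. Replacing $k_0$ by $-k_0$ if needed, we take $a_\pm>0$. Consider $k=k_0+q$ along any sequence with $q\to0^+$ and $zq^\beta\to\infty$. Then $\ell/q\to0$, so $\Lambda(\xi)\to\xi$. For a small fixed $x_0$, integration of $\lambda'$ gives

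$$
\Lambda(\xi)/\xi\asymp(1+\ell|\xi|/q)^{\beta-1}\qquad(\ell|\xi|\le x_0).
$$

For $\ell|\xi|>x_0$ we have $|\Lambda|\le2z\|\lambda\|_\infty\lesssim|\xi|$. Since $\beta>1/2$, conditions 1 and 2 follow. Also $E-E_0\asymp q^\beta\gg1/z$, so the set in condition 3 eventually lies in $\{0<\lambda-E_0<2(E-E_0)\}$, whose measure tends to zero.

Thus (15) holds along every such sequence. Consequently there is a constant $K$ for which the quotient in (15) is at least $1/K$ whenever $Kz^{-1/\beta}\le q\le1/K$. Otherwise, choosing a violating pair for each $K=1,2,\dots$ would contradict (15). Integration over $q$ gives

$$
M\gtrsim z^2\int_{Kz^{-1/\beta}}^{1/K}\big|g\big(\lambda(k_0+q)-i/z\big)\big|\,q^{3\beta-3}\,dq .\tag{21}
$$

As $|g|$ is bounded below here, (20) and (21) have the same order whenever $g_{\max}$ is bounded.

Call $k_0$ a *cusp* if $\lambda(k_0+q)-E_0$ has a fixed sign and modulus $\gtrsim|q|$ for $|q|\le2x_0$, with $x_0$ small. Take $k=k_0+q$ with $0<|q|<x_0$, and any $E\in I$. Put

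$$
x_1=c\,r(r+|q|^{1/2}),\qquad x_2=K(r+|q|^{1/2}),
$$

with $c$ small and $K$ large. We apply the argument preceding (11), once with $b=1/2$ and once with $b=1$ and $A=v(k)\lesssim|q|^{-1/2}$. It shows that $x<x_1$ contributes $O(1)$ to (10).

Next, $|E-E_0|\lesssim r+|q|^{1/2}$. For $x_2<x<x_0$, the two numbers $\lambda(k\pm x)-E$ therefore have the same sign and modulus $\gtrsim x$. The bracket in (10) is then $O(\eta/x)$, and this range contributes $O(\eta/x_2)=O(1)$, because $\eta\le r$.

It follows that $e^{J_w(k)}\lesssim1+x_2/x_1\lesssim1+1/r$, and so $R(k)\lesssim1$. The same holds near $-k_0$, and elsewhere it follows from (13). For a cusp, then,

$$
M\lesssim g_{\max}\,z^2 .\tag{22}
$$

We now apply these results to specific couplings.

(a) *Rapidly decreasing coupling.* Suppose $|V_m|\le C/m^2$. The Hausdorff–Young inequality [10] gives $\lambda'\in L^p$ for every finite $p$. For large $p$ we have $\gamma<2$, so $M\asymp z^2$ by (3). This covers the finite-range and exponential couplings of Ref. [3], and all power laws with $\alpha\ge2$, modulated or not.

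(b) *Power-law coupling.* Let $3/2<\alpha<2$ and $\beta=\alpha-1$, and define $S(x)=\sum_{m\ge1}\cos(mx+\phi)/m^\alpha$. Differentiating Hurwitz's formula for the periodic zeta function [11] twice gives, for $0<x<2\pi$,

$$
S''(x)=\Gamma(2-\beta)\sum_{n\ge0}\left[\frac{c_+}{(x+2\pi n)^{2-\beta}}+\frac{c_-}{(2\pi-x+2\pi n)^{2-\beta}}\right].\tag{23}
$$

Here $c_\pm=\cos(\phi\mp\pi\beta/2)$, and these cannot both vanish. It follows that

$$
S'(x)=\mp\Gamma(1-\beta)\,c_\pm|x|^{\beta-1}+O(1),\qquad x\to0^\pm.\tag{24}
$$

For $V_m=m^{-\alpha}$ we have $\lambda=2S$ with $\phi=0$, so $k_0=0$ is a cusp.

To bound $g$, note that $|\lambda'|$ is bounded below near the singular point and that $\lambda$ is analytic elsewhere. Thus $\lambda'$ has finitely many zeros, each of finite order. The set $\{|\lambda-E|<t\}$ then has measure at most $Ct^c$ for some $c>0$, uniformly in $E$. By (7), $g_{\max}\lesssim1$.

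Equations (3) and (22), with case (a), give $M\asymp z^2$ for every $\alpha>3/2$. The ballistic law proposed in Ref. [3] is therefore correct for the three families considered there.

(c) *Modulated power-law coupling.* Let $V_m=\cos(\kappa m+\phi)/m^\alpha$ with $3/2<\alpha<2$. Such couplings, and their infinite group velocity, have been considered in connection with Anderson localization [12]. Now $\lambda(k)=S(\kappa+k)+S(\kappa-k)$, which is analytic except at $\pm\kappa$, and

$$
2c_+c_-=\cos2\phi-\cos\pi\alpha .
$$

If $c_+c_-<0$, Eq. (24) shows that $k_0=-\kappa$ is a vertical crossing.

If $c_+c_-\ge0$, Eq. (23) shows that $\lambda''$ has the same strict sign on both arcs between $\pm\kappa$. Since $\lambda'(0)=\lambda'(\pi)=0$, the slopes on the two sides of $k_0$ have opposite signs and are bounded away from zero. So $k_0$ is a cusp.

In both cases $g_{\max}\lesssim1$, by the argument in (b). Equations (20)–(22), the lower bound in (3) and case (a) now prove statement III.

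For example, take $V_m=\sin(\pi m/2)/m^{8/5}$. The bulk MSD is exactly quadratic, while the edge MSD is of order $z^{7/3}$.

(d) *Partly flat band.* Given $1/2<\beta<1$ and $0\le\sigma<1$, let $L=\pi(1-\sigma)/3$. Let $V_m$ be the Fourier coefficients of the even function

$$
\lambda(k)=\begin{cases}\operatorname{sgn}(k-L)\,|k/L-1|^\beta,&0\le k\le2L,\\ 3-k/L,&2L\le k\le3L,\\ 0,&3L\le k\le\pi .\end{cases}\tag{25}
$$

Its nonzero mean only adds a global phase to the solution of (1). There is a vertical crossing at $k_0=L$, at the same energy $E_0=0$ as the flat part, which has measure $\sigma$.

Off the flat part, $\lambda$ consists of finitely many monotone pieces with $|\lambda'|\ge\beta/L$. For $E\in I$ these contribute $O(1)$ to the average in (7). Hence $|g(w)|\asymp|w|^{-\sigma}$ and $g_{\max}\asymp z^\sigma$. In (21) we then have $|g|\asymp q^{-\beta\sigma}$, and therefore

$$
M\gtrsim z^{2/\beta-1+\sigma}.\tag{26}
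$$

The condition $\lambda'\in L^p$ holds for $\beta>1-1/p$. As $\beta$ decreases to this value, the exponent in (26) increases to $\gamma$. Thus $\gamma$ is optimal.

For $\beta<2/3$, Eq. (20) gives the reverse of (26), so $M\asymp z^{2/\beta-1+\sigma}$. These exponents fill the interval $(2,4)$, and case (a) supplies $\nu=2$. Conversely, (3) with $p=2$ forces $2\le\nu\le3+\sigma<4$. This proves statement II.

In conclusion, we have found all the power laws that the edge MSD can follow in a lattice with a ballistic bulk. Their exponents range from $2$ up to, but not including, $4$. Without flat parts the exponent is at most $3$, and the threshold is $p=3$: a group velocity in $L^p$ with $p>3$ guarantees ballistic spreading, while no $p<3$ does. The method of images involves only the square of the group velocity, and so misses this transition. Our estimates determine orders of growth, and we have not computed the prefactors.

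---

[1] L. Hufnagel, R. Ketzmerick, T. Kottos and T. Geisel, Phys. Rev. E **64**, 012301 (2001); arXiv:cond-mat/0101146.

[2] M. C. Tran *et al.*, Phys. Rev. X **10**, 031009 (2020); arXiv:2001.11509.

[3] A. J. Martínez and M. I. Molina, *Diffusion in infinite and semi-infinite lattices with long-range coupling*, arXiv:1201.0133.

[4] O. Mülken, V. Pernice and A. Blumen, *Universal behavior of quantum walks with long-range steps*, arXiv:0711.3762.

[5] J. Kerner, O. Post, M. Sabri and M. Täufer, *The curious spectra and dynamics of non-locally finite crystals*, arXiv:2411.14965.

[6] A. Calderón, F. Spitzer and H. Widom, Illinois J. Math. **3**, 490 (1959).

[7] M. Rosenblum, Pacific J. Math. **10**, 987 (1960).

[8] A. V. Sobolev and D. Yafaev, *Multichannel scattering theory for Toeplitz operators with piecewise continuous symbols*, arXiv:1906.09415; *On spectral analysis of self-adjoint Toeplitz operators*, arXiv:1906.07075.

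[9] K. Liu and D. Chen, *Maximal-velocity deficit under a finite-support constraint in a hard-wall half-line continuous-time quantum walk*, arXiv:2609.01970.

[10] A. Zygmund, *Trigonometric Series*, 2nd ed. (Cambridge University Press, 1959).

[11] *NIST Digital Library of Mathematical Functions*, §25.13.

[12] R. Sepehrinia, *Localization and delocalization in one-dimensional systems with translation-invariant hopping*, arXiv:2011.01008.
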